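\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{choice}[thm]{Choice}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zb}{\overline{\mathbb{Z}}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}_p}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}
\title{Modular forms of constant slope and the closure of the spectral halo}
\author{Claude}
\date{Autonomous unpublished manuscript}

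\begin{abstract}
Fix an odd prime $p$, a tame level and a weight $k$, and let the conductor of the nebentypus at $p$ grow. Up to twist, the newforms of slope $0$ or $k-1$ lie on finitely many Hida families. We prove that the opposite holds for every $p$-integral slope strictly between $0$ and $k-1$, for example for slope $1/2$ in weight two. A curve in the spectrum of the big Hecke algebra contains only finitely many such forms, even up to twist, and the degrees of their Hecke fields over $\Q^{\ab}$ tend to infinity. The proof rests on congruences between eigenforms in which the slope is a $p$-adic variable. We give an application to the non-vanishing of Heegner points.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Hida theory places all ordinary newforms of weight two and level $Np^m$, for all $m$, on finitely many $p$-adic curves. This is what allows one to assemble Gross points in the $p$-power tower into big Gross points \cite{LV}. In \cite{Kim}, Kim constructs anticyclotomic $p$-adic $L$-functions for individual forms of positive slope and notes that big Gross points are not available for them. In \cite[\S 9]{Kim} he asks how his construction varies over the eigenvariety and the completed cohomology, and whether the $p$-power tower has an Iwasawa theory of its own. Behind these questions lies a more basic one.

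\begin{ques}\label{ques:basic}
Do the newforms of a fixed weight and a fixed positive slope in the $p$-power tower lie on $p$-adic families?
\end{ques}

The eigencurve does not decide this. Near the boundary of weight space it is a union of pieces, and the slope tends to zero along each piece. But the desired family need not lie on the eigencurve. For instance, the forms of weight $k$ and slope $k-1$ are spread over infinitely many pieces, and they are nevertheless twists of members of Hida families.

We show that the answer is negative, in the strongest sense, for all $p$-integral slopes between these two extremes. The same method shows that such forms have large Hecke fields. We do not treat slopes whose denominator is divisible by $p$; see \S\ref{sec:questions}.

The argument has three steps.
\begin{enumerate}
\item Two applications of the Atkin--Lehner symmetry give a congruence modulo a high power of $p$ between forms of weight $k$ and slope $s$ and overconvergent forms of weight $k+2a$ and slope $s+a$.
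\item We let $a$ tend to $-s$ $p$-adically. This produces a single analytic family in the closure of the eigencurve. Its members of weight $k-2s$ approximate our forms better and better as the level grows.
\item If our forms lay on a curve, or had small Hecke fields, these approximations would be equalities. The Hodge--Tate--Sen weights show that they are not.
\end{enumerate}

\subsection{Setting the basic stage}
Let $p$ be an odd prime, $N$ a positive integer prime to $p$, and $k\geq 2$. Fix embeddings of $\overline{\Q}$ into $\mathbb{C}$ and $\Qb$. Let $v$ be the valuation on $\Qb$ with $v(p)=1$, and put $\gamma=1+p$.

We consider newforms $f=\sum a_n(f)q^n$ of weight $k$, level $N'p^m$ with $N'\mid N$ and $m\geq 2$, and arbitrary nebentypus $\varepsilon_f$. Call $f$ \textbf{$p$-primitive} if the $p$-part of $\varepsilon_f$ has conductor $p^m$. This is equivalent to $a_p(f)\neq0$. In this case $a_p(f)\overline{a_p(f)}=p^{k-1}$, so the slope $v(a_p(f))$ lies in $[0,k-1]$.

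\begin{defn}
A slope $s$ is \textbf{tame} if $s\in\Z_{(p)}$ and $0<s<k-1$. We write $\cF_k$ for the set of $p$-primitive newforms of weight $k$ and tame slope, with $m$ varying.
\end{defn}

The middle slope $(k-1)/2$ is tame, and so are the integers $1,\dots,k-2$. If a tame slope occurs at one sufficiently large level, then it occurs at infinitely many levels (see \S\ref{subsec:limit}).

Consider the big $p$-adic Hecke algebra of tame level $\Gamma_1(N)$, for all weights and all powers of $p$ in the level. For a prime $\ell\nmid Np$, it contains an element $b_\ell$ whose value on a form $f$ of weight $k$ is
\[
b_\ell(f)=\frac{a_\ell(f)^2}{\varepsilon_f(\ell)\ell^{k-1}} .
\]
This value does not change when $f$ is twisted. Let $\TT$ be the closed $\Z_p$-subalgebra generated by the $b_\ell$. Its expected Krull dimension is three. A \textbf{point} of $\TT$ is a continuous homomorphism $x:\TT\to\Zb$, and we write $h(x)$ for $x(h)$. A form $f$ gives a point $x_f$.

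\subsection{A precise formulation of Question \ref{ques:basic} and its answer}
A family can be understood as an arbitrary curve in $\operatorname{Spec}\TT$, or as a $\Lambda$-adic $q$-expansion, where $\Lambda=\Z_p[[1+p\Z_p]]$. We exclude both.

\begin{thm}\label{thm:A}
\leavevmode
\begin{enumerate}
\item Let $J\subset\TT$ be an ideal such that $\TT/J$ has Krull dimension at most two. Then $x_f(J)=0$ for only finitely many $f\in\cF_k$.
\item Let $I$ be a finite $\Lambda$-algebra and $F\in I[[q]]$. Then only finitely many $f\in\cF_k$ are specializations of $F$ at a point of $I$ lying over the weight character of $f$.
\end{enumerate}
\end{thm}

Thus, when $\TT$ has the expected dimension, \emph{every} infinite subset of $\cF_k$ has a Zariski closure containing an irreducible component of $\operatorname{Spec}\TT$. One non-zero value of a function on a component then forces non-vanishing at almost all forms in $\cF_k$ on that component. We apply this to Heegner points in Corollary \ref{cor:heegner}.

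\subsection{Hecke fields}
Let $\Q(f)$ be the field generated by the coefficients of $f$, and let $\Q^{\ab}$ be the maximal abelian extension of $\Q$.

\begin{thm}\label{thm:B}
For every $d$, only finitely many $f\in\cF_k$ satisfy $[\Q^{\ab}\Q(f):\Q^{\ab}]\leq d$.
\end{thm}

The first part of the next corollary has no hypothesis on the slope.

\begin{cor}\label{cor:C}
\leavevmode
\begin{enumerate}
\item For every odd $d$, only finitely many $p$-primitive newforms of weight $k$ satisfy $[\Q(f,\mu_{p^\infty}):\Q(\mu_{p^\infty})]=d$. In particular, only finitely many have coefficients in $\Q(\mu_{p^\infty})$.
\item There are only finitely many $p$-primitive newforms of weight $k$ all of whose Galois conjugates have tame slope.
\end{enumerate}
\end{cor}

\subsection{Comparison with the former work}
\begin{itemize}
\item Hida studied the growth of Hecke fields over $\Q(\mu_{p^\infty})$ in ordinary families \cite{Hida}. His method starts from the family. For the forms in Theorem \ref{thm:B}, no family exists, by Theorem \ref{thm:A}. Equidistribution arguments such as Serre's \cite{Serre} concern most of the forms of a given level, whereas $\cF_k$ has only boundedly many members with each nebentypus.
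\item The infinite fern of Gouv\^ea and Mazur \cite{GM} gives Zariski density by varying the weight and the slope. Theorem \ref{thm:A} applies to any infinite set of forms of one weight and one tame slope.
\item Our main input is the description of the eigencurve near the boundary, due to Liu, Wan and Xiao \cite{LWX} for overconvergent quaternionic forms and to Diao and Yao \cite{DY} for $\mathrm{GL}_2$. The Atkin--Lehner symmetry in several weights is used in \cite{BP} and \cite{LWX} to show that the slopes form arithmetic progressions. We apply it to the Hecke eigenvalues away from $p$.
\item Limits of eigenforms whose slopes tend to infinity were studied by Coleman and Stein \cite{CS}. Calegari and Talebizadeh Sardari \cite{CT} used such limits to prove that only finitely many non-CM forms of a fixed level have $a_p=0$.
\item The combination of Loxton's theorem with $p$-adic rigidity for roots of unity is taken from Stubley \cite{Stubley}. Proposition \ref{prop:TV} is a variant, on an annulus, of theorems of Tate and Voloch \cite{TV} and Serban \cite{Serban}. Differentiating ramified points goes back to Coleman \cite{ColemanT}.
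\end{itemize}

\subsection{Organization}
In \S\ref{sec:blocks}, we recall what we need about the boundary of the eigencurve. In \S\ref{sec:congruences}, we prove the congruence and construct the limit family. In \S\ref{sec:sequences}, we show that certain sequences cannot tend to zero without vanishing. In \S\ref{sec:proofs}, we prove the main theorems. In \S\ref{sec:heegner}, we treat Heegner points. In \S\ref{sec:questions}, we list what remains open.

\section{Blocks near the boundary of weight space}\label{sec:blocks}

\subsection{The algebra $\TT$}
The adjoint Galois representations give a three-dimensional determinant of the Galois group of $\Q$ unramified outside $Np$, with values in $\TT$. The trace of $\mathrm{Frob}_\ell$ is $b_\ell-1$. There are finitely many residual representations of tame level $N$, and deformation rings of determinants are Noetherian \cite{Chenevier}. Hence $\TT$ is a complete Noetherian semi-local ring with finite residue fields. In particular, it is topologically generated by finitely many elements $b_{\ell_1},\dots,b_{\ell_g}$.

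\begin{lem}\label{lem:separation}
For every $d$ there is a finite set $H_d$ of $\Z$-linear combinations of $b_{\ell_1},\dots,b_{\ell_g}$ with the following property. If $x,z_1,\dots,z_d$ are points of $\TT$ and $\prod_i(h(x)-h(z_i))=0$ for all $h\in H_d$, then $x$ is one of the $z_i$.
\end{lem}
\begin{proof}
Take $h_c=\sum_j c^jb_{\ell_j}$ for $c=0,1,\dots,gd$. If $x$ differs from every $z_i$, then $\prod_i(h_c(x)-h_c(z_i))$ is a non-zero polynomial in $c$ of degree at most $gd$.
\end{proof}

\subsection{Weights and the Sen invariant}
Let $\omega$ be the Teichm\"uller character. For $i\in\Z/(p-1)$ and $v(u-1)>0$, we denote by $(i,u)$ the weight character $\kappa$ of $\Z_p^\times$ such that $\kappa(x)/x$ equals $\omega^i$ on $\mu_{p-1}$ and sends $\gamma$ to $u$. Put
\[
w(u)=\log u/\log\gamma .
\]
Suppose a form has weight $r+1$, and the $p$-part $\psi$ of its nebentypus satisfies $\psi|_{\mu_{p-1}}=\omega^j$ and $\psi(\gamma)=\zeta$. Then its weight character is $(r+j,\zeta\gamma^r)$.

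A point $x$ of $\TT$ gives a three-dimensional semisimple Galois representation. Let $\Theta_x$ be the Sen operator of its restriction to $G_{\Q_p}$, and define
\[
\Delta(x)=\tfrac12\operatorname{tr}(\Theta_x^2).
\]

\begin{lem}\label{lem:sen}
\leavevmode
\begin{enumerate}
\item If $x$ comes from an overconvergent eigenform of finite slope and weight $(i,u)$, then $\Delta(x)=w(u)^2$. In particular, $\Delta(x_f)=(k-1)^2$ for $f\in\cF_k$.
\item For a finite extension $E/\Q_p$, the function $\Delta$ is continuous on the compact space of $\mathcal{O}_E$-valued points of $\TT$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Up to the sign convention, the two-dimensional representation attached to such a form has Hodge--Tate--Sen weights $0$ and $w(u)$; see \cite{CM}, \cite{Kisin}. Its adjoint has weights $0$ and $\pm w(u)$.

(2) The Sen polynomial depends only on the semisimplification. All the representations in question can be realized in $\mathrm{GL}_3(\mathcal{O}_{E'})$ for a single finite extension $E'/E$. Since $G_{\Q_p}$ is topologically finitely generated, its representations into this group form a compact space for uniform convergence. The Sen polynomial is continuous on that space \cite{Sen}. Hence every subsequence of a sequence $x_\nu\to x$ has a further subsequence along which $\Delta(x_\nu)\to\Delta(x)$.
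\end{proof}

\subsection{The halo}
We use the following theorem.

\begin{thm}[{\cite{LWX}, \cite{DY}}]\label{thm:halo}
There is an integer $A\geq1$ with the following property. Over the annulus
\[
\cA=\{u: 0<v(u-1)<1/A\}
\]
in each disc of weight space, the spectral curve of $U_p$ of tame level $N$ is a disjoint union of pieces $Z_\beta$, finite and flat over $\cA$. They are indexed by rational numbers $\beta\geq0$, finitely many in each bounded interval, and the slope on $Z_\beta$ is $\beta\cdot v(u-1)$.
\end{thm}

This consists of parts (1) and (2) of \cite[Conjecture 1.2]{LWX}. It is proved in \cite[Theorem 1.5]{LWX} for definite quaternion algebras and in \cite{DY} for the Coleman--Mazur eigencurve.

Let $\cR$ be the ring of analytic functions on $\cA$, defined over $\Q_p$, that are bounded by $1$. With $T=u-1$, we have
\[
\cR=\Big\{\sum_{j\in\Z}c_jT^j: c_j\in\Z_p,\ v(c_j)\geq -j/A\Big\}.
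\]
It is a domain, and we write $\cK$ for its fraction field. It is compact for coefficientwise convergence, and the evaluation map $\cR\times\cA(\Qb)\to\Zb$ is continuous. It is stable under $u\mapsto u^{-1}$ and under $u\mapsto\lambda u$ for $\lambda\in1+p\Z_p$. We put $D=u\,d/du$ and
\[
e_n=(p-1)p^{n-1}.
\]
Fix $n_0\geq1$ with $e_{n_0}>A$. A root of unity $\zeta$ of order $p^n$ has $v(\zeta-1)=1/e_n$, so it lies in $\cA$ for $n\geq n_0$.

\begin{lem}\label{lem:annulus}
Let $G\in\cR$.
\begin{enumerate}
\item If $G\neq0$, then $v(G(u))$ has a finite limit as $v(u-1)\to0$. The same holds if the coefficients lie in a finite extension of $\Q_p$.
\item For $u\in\cA$ and $v(\delta)>1$, we have $G(u+\delta)=\sum_{j\geq0}G_j(u)\delta^j$ with $v(G_j(u))\geq-j$.
\item Let $\zeta$ have order $p^n$ with $n\geq n_0$. If $G(\zeta)=0$, then $v(G(\zeta\lambda))\geq n-1$ for all $\lambda\in1+p\Z_p$.
\end{enumerate}
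\end{lem}
\begin{proof}
(1) Let $j_0$ be the least index at which $v(c_j)$ is minimal. The term $c_{j_0}T^{j_0}$ dominates when $v(T)$ is small.

(2) The function $G$ is bounded by $1$ on the disc $v(\delta)\geq1$ about $u$, which lies in $\cA$.

(3) Since $G$ vanishes at all conjugates of $\zeta$, we have $G=\Phi G_1$, where $\Phi$ is the $p^n$-th cyclotomic polynomial and $G_1$ is analytic on $\cA$. Off the circle $v(T)=1/e_n$ we have $v(\Phi)=\min(e_nv(T),1)\leq1$. So $v(G_1)\geq-1$ off that circle, and hence everywhere by the maximum principle. Finally,
\[
\Phi(\zeta\lambda)=\frac{\lambda^{p^n}-1}{(\zeta\lambda)^{p^{n-1}}-1}
\]
has valuation at least $n+1-\frac1{p-1}\geq n$.
\end{proof}

\begin{defn}[Blocks]
The \textbf{block} $B(\beta,i;u)$ is the multiset of points of $\TT$ occurring in the slope $\beta\cdot v(u-1)$ part of the space of overconvergent forms of tame level $\Gamma_1(N)$ and weight $(i,u)$. Multiplicities are dimensions of generalized eigenspaces. For $h\in\TT$, put
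\[
P_h(\beta,i;u,Y)=\prod_{z\in B(\beta,i;u)}(Y-h(z)).
\]
\end{defn}

By Theorem \ref{thm:halo} and Riesz theory, these slope subspaces are the fibres of a vector bundle on $\cA$ with a Hecke action. So the size $d(\beta,i)$ of the block does not depend on $u$. Hecke eigenvalues are integral, and therefore
\[
P_h(\beta,i;\,\cdot\,,Y)\in\cR[Y].
\]
This is clear when $h$ is a polynomial in the $b_\ell$, and it follows for all $h$ from the compactness of $\cR$.

\section{Congruences in the slope}\label{sec:congruences}

\subsection{The reflection}
In this subsection and the next, $\zeta$ has order $p^n$ with $n\geq n_0$, $r$ is a positive integer, and $j\in\Z/(p-1)$.

\begin{lem}\label{lem:reflection}
For every rational number $s$ with $0<s<r$, we have
\[
B(se_n,\,r+j;\ \zeta\gamma^r)=B((r-s)e_n,\,r-j;\ \zeta^{-1}\gamma^r).
\]
\end{lem}
\begin{proof}
Let $\psi$ be the character of conductor $p^{n+1}$ determined by $j$ and $\zeta$. Both $s$ and $r-s$ are less than $r$. By Coleman's control theorem \cite{Coleman}, the two sides come from classical forms of weight $r+1$ and level $Np^{n+1}$, with characters $\psi$ and $\psi^{-1}$ at $p$. The Eisenstein series in these spaces have slope $0$ or $r$, so only cusp forms contribute.

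The cuspidal spaces are spanned by the forms $f(cz)$, where $f$ is a $p$-primitive newform of level $N'p^{n+1}$ and $c\mid N/N'$. The operator $U_p$ acts on $f(cz)$ by $a_p(f)$. Let $f^*$ be the newform attached to $f\otimes\psi^{-1}$. By \cite{AL}, it has the same level as $f$ and has character $\psi^{-1}$ at $p$, and $a_p(f)a_p(f^*)$ is $p^r$ times a root of unity. So $f\mapsto f^*$ matches the newforms on the two sides, with their multiplicities, and $x_{f^*}=x_f$.
\end{proof}

\subsection{The congruence}
\begin{prop}\label{prop:congruence}
Let $0<s<r$, and let $a\geq0$ be an integer divisible by $p-1$. Then $d((s+a)e_n,r+j)=d(se_n,r+j)$, and for all $h\in\TT$ we have
\[
P_h\big((s+a)e_n,\,r+j;\ \zeta\gamma^{r+2a},Y\big)\equiv P_h\big(se_n,\,r+j;\ \zeta\gamma^{r},Y\big)\pmod{p^{n-1}}.
\]
\end{prop}
\begin{proof}
Consider the element
\[
P_h\big((s+a)e_n,\,r+j;\ u\gamma^{r+a},Y\big)-P_h\big((r-s)e_n,\,r-j;\ u^{-1}\gamma^{r+a},Y\big)
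\]
of $\cR[Y]$. It vanishes at $u=\zeta$, by Lemma \ref{lem:reflection} for the pair $(r+a,s+a)$. By Lemma \ref{lem:annulus}(3), its value at $u=\zeta\gamma^a$ is divisible by $p^{n-1}$. At this value of $u$, the second term is $P_h((r-s)e_n,r-j;\zeta^{-1}\gamma^r,Y)$. This equals $P_h(se_n,r+j;\zeta\gamma^r,Y)$, by Lemma \ref{lem:reflection} for the pair $(r,s)$. The same two reflections give the equality of the degrees.
\end{proof}

\begin{cor}\label{cor:bounded}
The sizes $d(\beta,i)$ are bounded, and only finitely many slopes occur in $\cF_k$.
\end{cor}
\begin{proof}
Proposition \ref{prop:congruence}, with $n=n_0$ and $r$ large, shows that $d(\beta,i)$ is periodic in $\beta>0$ with period $(p-1)e_{n_0}$. So the sizes are bounded, and the indices $\beta$ of the non-empty blocks have bounded denominators. It follows that the numbers $\beta/e_n$ which lie in $\Z_{(p)}$ also have bounded denominators. The levels $Np^{n+1}$ with $n<n_0$ contribute finitely many forms.
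\end{proof}

\subsection{The limit family}\label{subsec:limit}
From now on, $r=k-1$. Let $s$ be a tame slope. Since its denominator is prime to $p$, there is an integer $M\geq1$ with $s(p^M-1)\in(p-1)\Z$. For $n'\geq n$ with $n'\equiv n\pmod M$, we then have
\begin{equation}\label{eq:index}
se_{n'}=(s+a)e_n,\qquad a=s(p^{n'-n}-1)\in(p-1)\Z_{\geq0}.
\end{equation}
This is where tameness is used. It allows us to compare the blocks that contain the forms of slope $s$ at different levels. In particular, these blocks have the same size.

\begin{choice}\label{choice}
Let an infinite subset of $\cF_k$ be given. By Corollary \ref{cor:bounded}, it contains a sequence $f_1,f_2,\dots$ of forms of the same slope $s$ whose weight characters are $(i,\zeta_\nu\gamma^r)$, where $i$ is fixed, $\zeta_\nu$ has order $p^{n_\nu}$, and the integers $n_\nu\geq n_0$ are strictly increasing and congruent modulo $M$. We choose such a sequence and put
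\[
x_\nu=x_{f_\nu},\qquad u_\nu=\zeta_\nu\gamma^{r-2s}\in\cA .
\]
We also choose a non-principal ultrafilter on the set of indices $\nu$. Limits in $\nu$, and the words ``almost all $\nu$'', refer to this ultrafilter.
\end{choice}

Let $d$ be the common value of the numbers $d(se_{n_\nu},i)$.

\begin{prop}\label{prop:limit}
For each $u\in\cA(\Qb)$ there is a multiset $L(u)$ of $d$ points of $\TT$, with the following properties.
\begin{enumerate}
\item For each $h\in\TT$, the polynomial $P_h(u,Y)=\prod_{z\in L(u)}(Y-h(z))$ lies in $\cR[Y]$ as a function of $u$.
\item We have $\Delta(z)=w(u)^2$ for all $z\in L(u)$.
\item We have $P_h(u_\nu,h(x_\nu))\equiv0\pmod{p^{n_\nu-1}}$ for all $\nu$ and $h$.
\end{enumerate}
\end{prop}
\begin{proof}
For fixed $u$, the points of $B(se_{n_\nu},i;u)$ are defined over extensions of $\Q_p(u)$ of degree at most $d$. So they are all defined over one finite extension of $\Q_p$. By compactness, we may define
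\[
L(u)=\lim_\nu B(se_{n_\nu},i;u).
\]
Then (1) follows from the compactness of $\cR$, and (2) follows from Lemma \ref{lem:sen}.

For (3), fix $\nu$ and let $\nu'>\nu$. By \eqref{eq:index} and Proposition \ref{prop:congruence},
\[
P_h\big(se_{n_{\nu'}},i;\ \zeta_\nu\gamma^{r+2a},Y\big)\equiv P_h\big(se_{n_\nu},i;\ \zeta_\nu\gamma^r,Y\big)\pmod{p^{n_\nu-1}},
\]
where $a=s(p^{n_{\nu'}-n_\nu}-1)$. The right side vanishes at $Y=h(x_\nu)$. Take the limit in $\nu'$. Then $a\to-s$ in $\Z_p$, so the left side tends to $P_h(u_\nu,Y)$.
\end{proof}

The approximation in (3) is never an equality of points. Indeed, $0<s<r$ gives
\begin{equation}\label{eq:contradiction}
\Delta(x_\nu)=r^2\neq(r-2s)^2=w(u_\nu)^2 ,
\end{equation}
so $x_\nu\notin L(u_\nu)$.

\section{Sequences that cannot tend to zero}\label{sec:sequences}

Let $\mathbf{O}$ be the ring of sequences in $\Zb$, where two sequences are identified if they agree for almost all $\nu$. It is a valuation ring. The sequences that tend to zero form the prime ideal $\mathfrak{i}=\bigcap_t p^t\mathbf{O}$. Call a subring $\cS\subset\mathbf{O}$ \textbf{rigid} if $\cS\cap\mathfrak{i}=0$.

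\begin{lem}\label{lem:rigid}
If $\cS$ is rigid and $y\in\mathfrak{i}$ is integral over $\cS$, then $y=0$.
\end{lem}
\begin{proof}
If $y\neq0$, then $y$ satisfies an equation over $\cS$ with non-zero constant term, because $\mathbf{O}$ is a domain. That constant term lies in $\cS\cap\mathfrak{i}$.
\end{proof}

If $u'_\nu\in\cA$ and $v(u'_\nu-1)\to0$, then the sequences $(G(u'_\nu))$ with $G\in\cR$ form a rigid ring, by Lemma \ref{lem:annulus}(1). For $u'_\nu=\zeta_\nu$ we need more. We use the following theorem.

\begin{thm}[Tate--Voloch \cite{TV}]\label{thm:TV}
Given $c_1,\dots,c_R\in\Qb$, there is a constant $C$ such that for all roots of unity $\eta_1,\dots,\eta_R$, either $\sum c_i\eta_i=0$ or $v(\sum c_i\eta_i)\leq C$.
\end{thm}

\begin{prop}\label{prop:TV}
Let $\cS_0\subset\mathbf{O}$ be the ring generated by the sequences $(G(\zeta_\nu))$ with $G\in\cR$ and by all sequences of roots of unity. Then $\cS_0$ is rigid.
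\end{prop}
\begin{proof}
Let $\mathbf{E}$ be the fraction field of $\mathbf{O}/\mathfrak{i}$. Evaluation at $\zeta=(\zeta_\nu)$ embeds $\cK$ into $\mathbf{E}$. An element of $\cS_0\cap\mathfrak{i}$ gives a relation
\begin{equation}\label{eq:relation}
g_1(\zeta)\eta_1+\dots+g_R(\zeta)\eta_R=0\quad\text{in }\mathbf{E},
\end{equation}
where $g_i\in\cK$ and each $\eta_i=(\eta_{i,\nu})$ is a sequence of roots of unity. We must show that $\sum_i g_i(\zeta_\nu)\eta_{i,\nu}=0$ for almost all $\nu$. The $\cK$-linear relations among the $\eta_i$ are spanned by those of minimal support. So we may assume that \eqref{eq:relation} has minimal support, that all $g_i$ are non-zero, and that $g_1=1$ and $\eta_1=1$.

We construct a derivation. Consider the cyclic group generated by $\zeta_\nu$ and the $p$-parts of the $\eta_{i,\nu}$. Let $p^{m_\nu}$ be its order, and choose a generator $\xi_\nu$ with $\zeta_\nu=\xi_\nu^{c_\nu}$, where $c_\nu=p^{m_\nu-n_\nu}$. Let $W$ be the ring of integers of the maximal unramified extension of $\Q_p$. The derivative of the $p^{m_\nu}$-th cyclotomic polynomial is divisible by $p^{m_\nu-1}$. So there is a $W$-linear derivation
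\[
W[\xi_\nu]\to W[\xi_\nu]/p^{m_\nu-1},\qquad \xi_\nu\mapsto\xi_\nu .
\]
Since $m_\nu\to\infty$, these induce a derivation $\partial$ of the image $\mathbf{O}_1$ of $\prod_\nu W[\xi_\nu]$ in $\mathbf{E}$, and hence of its fraction field. We have
\[
\partial\zeta=c\zeta,\qquad \partial\eta_i=a_i\eta_i ,
\]
where $a_i\in\Z_p$, $a_1=0$, and $c=\lim c_\nu$ is zero or a power of $p$. By the choice of $\xi_\nu$, one of $c,a_1,\dots,a_R$ is a unit.

We claim that $\partial(g(\zeta))=c\cdot(Dg)(\zeta)$ for $g\in\cK$. For $g\in\Z_p[[T]]$ this is the chain rule, so it holds on $\Z_p[[T]][T^{-1}]$. For $g\in\cR$, delete the terms of degree less than $-t$. As $t\to\infty$, the values at $\zeta$ of the truncations and of their derivatives converge $p$-adically to $g(\zeta)$ and $(Dg)(\zeta)$. This is because $v(c_{-j})\geq j/A$, while $v(\zeta_\nu-1)<1/(2A)$ for almost all $\nu$. Since $\partial$ preserves each $p^t\mathbf{O}_1$, the claim follows for $\cR$, and then for $\cK$.

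Apply $\partial$ to \eqref{eq:relation}. We obtain a relation with coefficients $cDg_i+a_ig_i$, and the first coefficient is zero. By minimality,
\[
cDg_i+a_ig_i=0\quad\text{for all }i .
\]
If $c=0$, then all $a_i$ vanish, which is impossible. So $c$ is a power of $p$. The function $g_i^c\,u^{a_i}\in\cK$ is then killed by $D$, so it is a constant. Since $\zeta_\nu^{a_i}$ is a root of unity, $g_i(\zeta_\nu)$ is a fixed element of $\Qb$ times a root of unity. Thus $\sum_ig_i(\zeta_\nu)\eta_{i,\nu}$ is a fixed linear form in roots of unity, and it tends to zero. By Theorem \ref{thm:TV}, it vanishes for almost all $\nu$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
In each proof we suppose that there are infinitely many forms with the stated property, and we apply Choice \ref{choice} to them. Let $H=H_d$ be as in Lemma \ref{lem:separation}.

\subsection{Proofs of Theorem \ref{thm:A}(2) and Theorem \ref{thm:B}}
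Both follow from the next statement.

\begin{prop}\label{prop:notintegral}
The sequences $(b_{\ell_j}(x_\nu))_\nu$, for $1\leq j\leq g$, are not all integral over $\cS_0$.
\end{prop}
\begin{proof}
Suppose that they are, and let $h\in H$. The polynomial $P_h(u\gamma^{r-2s},Y)$ lies in $\cR[Y]$. So the sequence $(P_h(u_\nu,h(x_\nu)))$ is integral over $\cS_0$. It tends to zero by Proposition \ref{prop:limit}(3). By Proposition \ref{prop:TV} and Lemma \ref{lem:rigid}, it vanishes for almost all $\nu$. Since $H$ is finite, Lemma \ref{lem:separation} gives $x_\nu\in L(u_\nu)$ for almost all $\nu$. This contradicts \eqref{eq:contradiction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
The $\ell$-th coefficient of $F$ is integral over $\Lambda$. The values of an element of $\Lambda$ at the weight characters of the $f_\nu$ have the form $G(\zeta_\nu)$ with $G\in\Z_p[[T]]$. So $(a_\ell(f_\nu))$ is integral over $\cS_0$. The same is then true of $(b_\ell(x_\nu))$, contrary to Proposition \ref{prop:notintegral}.
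\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\ell\nmid Np$. The number $\ell^{k-1}b_\ell(x_\nu)$ is an algebraic integer, and by Deligne's bound all its complex conjugates have absolute value at most $4\ell^{k-1}$. Its degree over $\Q^{\ab}$ is bounded. So the coefficients of its minimal polynomial over $\Q^{\ab}$ are cyclotomic integers whose conjugates are bounded independently of $\nu$.

By Loxton's theorem \cite{Loxton}, a cyclotomic integer whose conjugates are bounded by $C$ is a sum of roots of unity, with the number of terms bounded in terms of $C$. So the sequences of coefficients lie in $\cS_0$. Hence $(b_\ell(x_\nu))$ is integral over $\cS_0$, contrary to Proposition \ref{prop:notintegral}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}(1)}
Here the curve is not assumed to have any relation to weight space, so we first move $u_\nu$ slightly.

We may assume that $J$ is prime and $p\notin J$. Then $\TT/(J,p)$ is a complete local ring of dimension at most one. Choose $t$ in the Jacobson radical of $\TT$ such that $\TT/(J,p,t)$ is finite. Then $\TT/J$ is finite over the image of $\Z_p[[t]]$. Put $t_\nu=t(x_\nu)$.

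Factor $P_t(u,Y)$ into monic irreducible polynomials over $\cK$. Their coefficients are integral over $\cR$, so they are meromorphic functions bounded by $1$, and they lie in $\cR$. By Proposition \ref{prop:limit}(3), some factor $P$ satisfies $P(u_\nu,t_\nu)\to0$.

\subsubsection{The case $DP=0$}
Then $P\in\Z_p[Y]$, and $t_\nu$ converges to a root of $P$. Every $h\in\TT$ satisfies a monic equation over $\Z_p[[t]]$ modulo $J$, so $h(x_\nu)$ converges to an element of $\Zb$. The limits define a point $x$ of the finite $\Z_p$-algebra $\TT/(J,P(t))$.

For each $h\in H$ we have $P_h(u_\nu,h(x))\to0$. By Lemma \ref{lem:annulus}(1), $P_h(u,h(x))$ vanishes identically. So $x\in L(u)$, and hence $\Delta(x)=w(u)^2$, for every $u\in\cA$. This is absurd.

\subsubsection{The case $DP\neq0$}
Then $P$ and $DP$ are coprime in $\cK[Y]$, because $DP$ has smaller degree. So $Q_1P+Q_2\,DP=G$ for some $Q_1,Q_2\in\cR[Y]$ and some non-zero $G\in\cR$. Evaluate at $(u_\nu,t_\nu)$. By Lemma \ref{lem:annulus}(1), the valuation of $DP(u_\nu,t_\nu)$ is bounded above for almost all $\nu$.

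By Lemma \ref{lem:annulus}(2) and the Newton polygon, there are $u'_\nu\in\cA(\Qb)$, for almost all $\nu$, with
\[
P(u'_\nu,t_\nu)=0,\qquad u'_\nu-u_\nu\to0 .
\]
In particular $t_\nu=t(z_\nu)$ for some $z_\nu\in L(u'_\nu)$. So $x_\nu$ and $z_\nu$ agree on $\Z_p[[t]]$.

Let $\cS$ be the rigid ring of sequences $(G(u'_\nu))$ with $G\in\cR$. For every $h\in\TT$, the sequence $(h(z_\nu))$ is integral over $\cS$, by Proposition \ref{prop:limit}(1). Hence $(h(x_\nu))$ is integral over $\cS$ for $h\in\Z_p[[t]]$. By finiteness, this holds for all $h\in\TT$.

Therefore $(P_h(u'_\nu,h(x_\nu)))$ is integral over $\cS$. It tends to zero, by Proposition \ref{prop:limit}(3) and Lemma \ref{lem:annulus}(2). By Lemmas \ref{lem:rigid} and \ref{lem:separation}, we have $x_\nu\in L(u'_\nu)$ for almost all $\nu$. It follows that
\[
r^2=\Delta(x_\nu)=w(u'_\nu)^2\longrightarrow(r-2s)^2 .
\]
This contradicts \eqref{eq:contradiction}. \qed

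\subsection{Proof of Corollary \ref{cor:C}}
(1) Put $K_f=\Q(f,\mu_{p^\infty})$. Fix an embedding of $\Q(\mu_{p^\infty})$ into $\Qb$, and consider the multiset of the $d$ numbers $v(\sigma a_p(f))$, where $\sigma$ runs over its extensions to $K_f$. There is only one prime of $\Q(\mu_{p^\infty})$ above $p$, so this multiset does not depend on the embedding we fixed.

Complex conjugation is an automorphism of $K_f$ that sends $a_p(f)$ to $p^{k-1}/a_p(f)$. So the multiset is stable under $s\mapsto k-1-s$. Since $d$ is odd, it contains $(k-1)/2$. Hence some Galois conjugate of $f$ lies in $\cF_k$, and Theorem \ref{thm:B} applies to it.

(2) The conjugates of such a form over $\Q^{\ab}$ lie in $\cF_k$ and have the same nebentypus. By Corollary \ref{cor:bounded}, their number is bounded. Now apply Theorem \ref{thm:B}. \qed

\section{An application to Heegner points}\label{sec:heegner}
In \cite[\S 9.1]{Kim}, it is proposed to regard a Gross point as one functional on all levels and weights at once. For Heegner points, such a functional is an element of the big Hecke algebra, and Theorem \ref{thm:A} controls its zeros.

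Let $K$ be an imaginary quadratic field of odd discriminant less than $-3$, in which all primes dividing $Np$ split. Let $g$ run over the newforms of weight two on $\Gamma_0(Np^m)$, for all $m\geq0$. Let $\mathbb{S}\subset\prod_g\Zb$ be the closed $\Z_p$-subalgebra generated by the elements $T_n=(a_n(g))_g$ with $p\nmid n$.

\begin{cor}\label{cor:heegner}
Let $\operatorname{Spec}\mathbb{I}$ be an irreducible component of $\operatorname{Spec}\mathbb{S}$ of Krull dimension at most three. Suppose that it contains the newform of an elliptic curve $E$ of conductor $N$ with $L'(E/K,1)\neq0$. Then $L'(g/K,1)\neq0$ for all but finitely many $g$ on this component that are twists of forms in $\cF_2$.
\end{cor}

Three is the expected dimension; see \cite{Bockle} for cases where it is known.

\begin{proof}
For a cusp form $g$ of weight two on $\Gamma_0(Np^m)$, the series
\[
g^\flat=\sum_{p\nmid n}n^{-1}a_n(g)q^n
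\]
is a $p$-adic modular form of weight zero. So it is a function on the ordinary locus of $X_0(N)$, and by the $q$-expansion principle it is bounded there by $\sup_{p\nmid n}|a_n(g)|$. Let $\mathcal{L}(g)$ be the sum of its values on a Heegner divisor for $K$. This divisor is defined over $K\subset\Q_p$.

On each level, the bound shows that $\mathcal{L}$ is a $\Z_p$-linear combination of the functionals $a_n$ with $p\nmid n$. By compactness, there is an element $\mathcal{L}\in\mathbb{S}$ with value $\mathcal{L}(g)$ at every newform $g$.

By the formula of Bertolini, Darmon and Prasanna \cite{BDP}, the value of $\mathcal{L}$ at $E$ is a non-zero multiple of the $p$-adic logarithm of the Heegner point of $E$. This point has infinite order by \cite{GZ}. So $\mathcal{L}\neq0$ in $\mathbb{I}$, and $\mathbb{I}/(\mathcal{L})$ has dimension at most two.

Now let $g$ be a newform with $m\geq2$, so that $U_pg=0$. We recall why the same formula holds for $g$ (cf.\ \cite{LZZ}). Embed the ordinary locus of $X_0(N)$ into $X_0(Np^m)$ by the canonical subgroup. The functions $g^\flat(y)$ and $\log_{\omega_g}(y-\infty)$ are analytic on each residue disc and have the same differential. So their difference is constant on each residue disc. Both functions sum to zero over the divisor $U_p(y)$. The $p$ points of this divisor lie in a single residue disc, and every disc arises in this way. Hence the difference is zero.

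If $L'(g/K,1)=0$, then the $g$-component of the Heegner divisor vanishes by \cite{GZ}, and therefore $\mathcal{L}(g)=0$.

Finally, $\mathbb{S}$ is topologically generated by finitely many $T_\ell$. These satisfy $T_\ell^2=\ell b_\ell$ for $\ell\nmid Np$ and $T_\ell^3=T_\ell$ for $\ell\mid N$. So $\mathbb{S}$ is finite over $\TT$, and the image of $\TT$ in $\mathbb{I}/(\mathcal{L})$ has dimension at most two. Theorem \ref{thm:A}(1) leaves finitely many $f\in\cF_2$, and each has finitely many twists among the forms $g$.
\end{proof}

\section{Speculations and questions}\label{sec:questions}

\subsection{Slopes with $p$ in the denominator}
We expect Theorems \ref{thm:A} and \ref{thm:B} to hold for all $p$-primitive forms with $0<s<k-1$, but we have not proved this. Proposition \ref{prop:congruence} holds for every slope. What fails for $s\notin\Z_{(p)}$ is \eqref{eq:index}: the blocks at different levels are no longer related by an integral shift. By our results, all but finitely many forms whose Hecke fields have bounded degree over $\Q^{\ab}$ have no Galois conjugate of tame slope.

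\subsection{Infinite slope}
For forms that are supercuspidal at $p$ there are no blocks, and our method says nothing. Forms with complex multiplication by a field in which $p$ does not split do lie on curves. Are these the only curves containing infinitely many forms of one weight that are supercuspidal at $p$?

\subsection{Ranks in the tower}
Do only finitely many weight two newforms on $\Gamma_0(Np^m)$, with $m$ varying, have analytic rank at least two? This would be the analogue, for the tower of \cite[\S 9.2]{Kim}, of the theorems of Rohrlich and of Cornut and Vatsal. Corollary \ref{cor:heegner} treats only a thin part of the tower. Answers to the two preceding problems would be the natural next steps.

\end{document}
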